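\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\Large The pendulum with two forcing frequencies:\\ nonexistence of almost periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The frictionless pendulum $x''+a\sin x=p(t)$ has a periodic solution whenever $p$ is periodic with zero mean value. For almost periodic $p$, an almost periodic solution is known to exist if $\|p\|_{\infty}\leq a$. We show that this bound is optimal, already for the sum of two harmonic forces. More precisely, if $\nu>1$ is irrational, $\beta>0$ and $\alpha>1+\beta$, then for all large $\lambda$ the equation $x''+\lambda\sin x=\lambda(\alpha\cos t+\beta\cos\nu t)$ has uncountably many bounded solutions and no almost periodic solution, whatever its frequencies. No arithmetic condition on $\nu$ is required, and the conclusion survives every small almost periodic perturbation of the force. The result extends to equations with friction, to general periodic nonlinearities and to any finite number of frequencies. With friction and a larger force, almost periodic rotations are excluded as well.
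\end{abstract}

\section{Introduction}\label{section-1}

The forced pendulum equation
\begin{equation}\label{eq-pend}
x''+cx'+a\sin x=p(t),
\end{equation}
where $a>0$ and $c\in\R$, is a model for mechanical oscillators, Josephson junctions and phase-locked loops. It has also served for a century as a test case for the methods of nonlinear analysis (cf.~\cite{Ma-04}). A basic question is whether the pendulum can respond with the same kind of recurrence as the force. For periodic forces the answer goes back to \cite{Ha-22} and, in the following form, to \cite{Da-82,Wi-81}. A second solution was found in \cite{MaWi-84}.

\begin{theorem}[Hamel, 1922; Willem, 1981; Dancer, 1982]\label{th-Hamel}
Let $c=0$ and let $p$ be continuous and $T$-periodic, with zero mean value. Then \eqref{eq-pend} has a $T$-periodic solution.
\end{theorem}

There is no restriction here on the size of $p$. The sum of two periodic forces, however, is in general only almost periodic. We denote by $AP$ the space of (Bohr) almost periodic functions, that is, the uniform limits on $\R$ of trigonometric polynomials with arbitrary real frequencies. Their elementary properties can be found in \cite{Fi-74}. The classical existence result in this class requires a bound on the force (cf.~\cite{Fi-74,FoSzWi-96,Ma-04}).

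\begin{theorem}\label{th-small}
If $p\in AP$ and $\|p\|_{\infty}\leq a$, then \eqref{eq-pend} has an almost periodic solution.
\end{theorem}

This theorem is usually stated with a strict inequality, so we recall its short proof in the Appendix.

The problem of extending Theorem~\ref{th-Hamel} to almost periodic forces has been approached in several ways. KAM theory gives quasi-periodic solutions in perturbative regimes, under nonresonance conditions, starting from \cite{Mo-65}. Variational and Hilbert space methods give weak solutions, or solvability for a set of forces which is dense in a topology weaker than the uniform one (cf.~\cite{BeFoSD-92,Bl-93}). In the negative direction, Ortega \cite{Or-09} showed that a zero mean value is not sufficient for limit periodic forces. Such forces have infinitely many frequencies, and they are uniform limits of forces to which Theorem~\ref{th-Hamel} applies. Other almost periodic equations with bounded solutions but no almost periodic ones have been constructed in \cite{FiFr-71,Op-61,OrTa-03}.

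To our knowledge, three questions have remained open. Does the analogue of Theorem~\ref{th-Hamel} hold for trigonometric polynomials? Does it hold at least for a uniformly dense set of forces with zero mean value? Can the constant $a$ in Theorem~\ref{th-small} be improved for trigonometric polynomials with zero mean value? Our goal is to answer all three in the negative. To this end we consider the parameter-dependent equation
\begin{equation}\label{eq-two}
x''+cx'+\lambda\sin x=\lambda\bigl(\alpha\cos t+\beta\cos\nu t\bigr)+h(t).
\end{equation}
We say that a solution is \emph{almost periodic modulo $2\pi$} if $e^{ix}$ and $x'$ are almost periodic. This notion includes rotating motions.

\begin{theorem}\label{th-intro}
Let $c\in\R$, let $\nu>1$ be irrational, and let $\beta>0$ and $\alpha>(1+\beta)\sqrt{1+c^{2}}$. There exist $\lambda^{*},\eta>0$ such that, for every $\lambda>\lambda^{*}$ and every $h\in AP$ with $\|h\|_{\infty}\leq\eta\sqrt{\lambda}$, equation \eqref{eq-two} has uncountably many solutions bounded on $\R$ and no almost periodic solution.

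If moreover $c\neq0$ and $\alpha>(2+2\beta+1/|c|)\sqrt{1+c^{2}}$, then no solution is almost periodic modulo $2\pi$. The same $\lambda^{*}$ and $\eta$ serve for all irrational numbers in a neighborhood of $\nu$.
\end{theorem}

For instance, the equation $x''+\lambda\sin x=\lambda(3\cos t+\cos\sqrt{2}\,t)$ has no almost periodic solution when $\lambda$ is large. A change of the time scale gives the following consequence for a fixed pendulum.

\begin{corollary}\label{cor-sharp}
Let $c=0$ and $b>a>0$, and let $\omega_{1},\omega_{2}$ be rationally independent. There exists a force $p(t)=b_{1}\cos\nu_{1}t+b_{2}\cos\nu_{2}t$, with positive $\nu_{1},\nu_{2}\in\omega_{1}\Z+\omega_{2}\Z$ and $\|p\|_{\infty}<b$, for which \eqref{eq-pend} has bounded solutions and no almost periodic solution. The same holds for all forces in a neighborhood of $p$ in $AP$.
\end{corollary}

The proof is a shooting argument. For large $\lambda$ the motion consists of fast flights separated by turning points. At a turning point the velocity receives a kick which depends on the position. During the next flight, a small spread of velocities becomes a large spread of positions. This description is familiar from the theory of passage through resonance and of the standard map (cf.~\cite{AuAb-90,Ch-79,GrScZo-92,Ne-97}), and we use it by stretching paths, as in \cite{PaZa-04}. All the estimates that we need are proved below.

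The additional observation is that an almost periodic solution generates a uniformly continuous path of solutions, obtained by shifting the relative phase of the forces. Uniform continuity does not allow this path to be stretched indefinitely. As a consequence its turning positions must stay almost fixed, and we show that the phase shift makes this impossible.

In Section~\ref{section-2} we analyze the phase-plane dynamics of a more general equation and prove the main result (Theorem~\ref{th-main}). In Section~\ref{section-3} we deduce the statements above and describe what remains open. The technical lemmas are in the Appendix.

\section{Nonexistence of almost periodic solutions}\label{section-2}

Throughout this section $c\in\R$ and we assume that
\begin{itemize}
\item[$(g_{*})$] \textit{$g\colon\R\to\R$ is Lipschitz continuous and $2\pi$-periodic, has zero mean value and is not identically zero.}
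\end{itemize}
We set $\mathcal{G}:=g(\R)$, a compact interval containing $0$. Let $\omega\in\R^{d}$ have rationally independent components, let $\Psi\in\mathcal{C}^{3}(\T^{d})$, where $\T=\R/2\pi\Z$, and put $P(t):=\Psi(\omega t)$. We study the equation
\begin{equation}\label{eq-main}
x''+cx'+\lambda g(x)=\lambda\bigl(P''(t)+cP'(t)\bigr)+h(t).
\end{equation}
Every trigonometric polynomial with zero mean value can be written as $P''+cP'$ in this way. We write $\partial_{\omega}:=\omega\cdot\nabla$ and $\Sigma:=\{\theta\in\T^{d}\colon\partial_{\omega}\Psi(\theta)=0\}$, and we assume that
\begin{itemize}
\item[$(\Psi_{1})$] \textit{$\partial_{\omega}^{2}\Psi(\theta)\notin\mathcal{G}$ for every $\theta\in\Sigma$;}
\item[$(\Psi_{2})$] \textit{$\nabla\Psi(\theta)\neq0$ for some $\theta\in\Sigma$.}
\end{itemize}
The first condition says that the force exceeds the restoring term at the turning points of $P$. The second one cannot hold if $d=1$.

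We introduce the variables
\begin{equation*}
\eps:=\lambda^{-1/2},\qquad u:=\eps(x-\lambda P),\qquad w:=u',\qquad v:=\eps x',
\end{equation*}
and we always suppose that $h$ is continuous with $\eps\|h\|_{\infty}\leq1$. Equation \eqref{eq-main} becomes $w'+cw=-\eps^{-1}g(x)+\eps h$, so that
\begin{equation}\label{eq-voc}
w(t)=e^{-c(t-t_{0})}w(t_{0})+\int_{t_{0}}^{t}e^{c(\zeta-t)}\Bigl(-\frac{g(x(\zeta))}{\eps}+\eps h(\zeta)\Bigr)\,d\zeta.
\end{equation}
Moreover,
\begin{equation}\label{eq-v}
\eps v=P'+\eps w,\qquad \eps v'=P''-g(x)-c\eps w+\eps^{2}h.
\end{equation}

\subsection{Phase-plane analysis}\label{section-2.1}

We begin with two remarks which put the assumptions on $\Psi$ in a quantitative form.

\begin{remark}\label{rem-M}
By $(\Psi_{2})$, we can fix $\theta^{1}\in\Sigma$ and a unit vector $\xi$ with $3q:=\partial_{\xi}\Psi(\theta^{1})>0$. There exists $M\geq\max\{1,1/q\}$ such that the following properties hold for every $\theta\in\T^{d}$, where $P(t)=\Psi(\theta+\omega t)$ and $Q(t):=\partial_{\xi}\Psi(\theta+\omega t)$:
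\begin{itemize}
\item[(a)] $|\partial_{\omega}^{i}\partial_{\xi}^{j}\Psi|\leq M$ for $i+j\leq3$;
\item[(b)] if $|P'(t)|\leq1/M$, then $\dist(P''(t),\mathcal{G})\geq1/M$;
\item[(c)] every closed interval of length $M$ contains a zero of $P'$ at which $Q\leq q$ and a zero of $P'$ at which $Q\geq2q$.
\end{itemize}
Properties (a) and (b) follow from compactness and $(\Psi_{1})$. To prove (c), let $\theta^{0}$ be a maximum point of $\Psi$, so that $\theta^{0}\in\Sigma$ and $\partial_{\xi}\Psi(\theta^{0})=0$. For $i=0,1$ we have $\partial_{\omega}^{2}\Psi(\theta^{i})\neq0$. Hence there are $t_{*}>0$ and an open neighborhood $V_{i}$ of $\theta^{i}$ such that, for $\theta\in\overline{V_{i}}$,
\begin{equation*}
P'(-t_{*})P'(t_{*})<0,\qquad |Q(t)-3qi|<q\quad\text{for } |t|\leq t_{*}.
\end{equation*}
By Kronecker's theorem and compactness, finitely many translates $V_{i}-\omega t$ cover $\T^{d}$. This gives (c).

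All the conditions used here are open. Thus, after enlarging $M$, properties (a)--(c) hold with the same $\xi,q,M$ for all pairs close to $(\Psi,\omega)$ in $\mathcal{C}^{3}(\T^{d})\times\R^{d}$.
\hfill$\lhd$
\end{remark}

\begin{remark}\label{rem-zeros}
Set $r:=M^{-2}$ and $L:=2M^{2}+2$. By (b), $|P''|\geq1/M$ wherever $|P'|\leq1/M$. Therefore a point $t$ with $|P'(t)|\leq1/M$ is at distance at most $M|P'(t)|\leq1$ from a zero of $P'$. By the mean value theorem, there is such a point in every closed interval of length $2M^{2}$. Moreover, $|P'|\leq1/M$ within distance $r$ of a zero.

It follows that the zeros of $P'$ are simple and form an increasing sequence $(\tau_{n})_{n\in\Z}$, that the intervals $Z_{n}:=[\tau_{n}-r,\tau_{n}+r]$ are disjoint, and that
\begin{equation}\label{eq-zeros}
2r<\tau_{n}-\tau_{n-1}\leq L,\qquad |P'(t)|\geq\frac{1}{ML}\min_{n}|t-\tau_{n}|.
\end{equation}
On $Z_{n}$ we have $\dist(P'',\mathcal{G})\geq1/M$.
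\hfill$\lhd$
\end{remark}

From now on, constants and lower bounds for $\lambda$ depend only on $g$, $c$, $M$ and on the parameters explicitly mentioned. In particular, they are the same for all the functions $P(t)=\Psi(\theta+\omega t)$.

Our first estimate controls $w$ over bounded times. It will be important that the constant $C_{S}$ does not depend on $R$.

\begin{proposition}\label{prop-bound}
For every $S\geq1$ there exists $C_{S}>0$ with the following property. Given $R>0$, if $\lambda$ is large enough (depending on $S$ and $R$), every solution of \eqref{eq-main} with $|w(t_{0})|\leq R$ satisfies
\begin{equation*}
\bigl|w(t)-e^{-c(t-t_{0})}w(t_{0})\bigr|\leq C_{S},\quad\text{for } |t-t_{0}|\leq S.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\kappa:=1/(4M(1+|c|))$, $N:=2M+\|g\|_{\infty}+1$ and $\eps\leq1/(4N)$. By (b) we have $|P'|+|P''-g(x)|\geq1/M$. Hence \eqref{eq-v} shows that, wherever $\eps|w|\leq\kappa$,
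\begin{equation}\label{eq-N}
\frac{1}{N}\leq\eps\bigl(|v|+|v'|\bigr)\leq N.
\end{equation}
Suppose that $\eps R<\kappa$, and let $J$ be the largest subinterval of $[t_{0}-S,t_{0}+S]$ containing $t_{0}$ on which $\eps|w|\leq\kappa$. By \eqref{eq-voc} and Lemma~\ref{lem-osc}, the required inequality holds on $J$ with $C_{S}:=C(N,S)+Se^{|c|S}$. If $\eps(e^{|c|S}R+C_{S})<\kappa$, it follows that $\eps|w|<\kappa$ on $J$. Thus $J=[t_{0}-S,t_{0}+S]$.
\end{proof}

We now describe a solution by its velocities in the middle of the flights and by its turning positions. We set
\begin{gather*}
\sigma_{n}:=\frac{\tau_{n-1}+\tau_{n}}{2},\qquad p_{n}:=P''(\tau_{n}),\\
\gamma_{n}:=e^{c(\tau_{n}-\tau_{n-1})/2},\qquad b_{n}:=\int_{\tau_{n-1}}^{\tau_{n}}e^{-c(t-\sigma_{n})}\,dt.
\end{gather*}
Then $b_{n}\geq2r$ and $B^{-1}\leq\gamma_{n}\leq B$, where $B:=e^{|c|L}$. Given a solution, we define
\begin{equation*}
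w_{n}:=w(\sigma_{n}),\qquad
y_{n}:=\begin{cases}\min_{Z_{n}}x,&\text{if } p_{n}>0,\\ \max_{Z_{n}}x,&\text{if } p_{n}<0,\end{cases}
\qquad z_{n}:=\eps\bigl(y_{n}-\lambda P(\tau_{n})\bigr).
\end{equation*}
These quantities vary continuously along any continuous family of solutions.

The kick at a turning point is given by the function $K(y,p)$ of Lemma~\ref{lem-kick}. It is uniformly continuous and $2\pi$-periodic in $y$, and there is $k>0$ such that
\begin{equation}\label{eq-k}
\min_{y}K(y,p_{n})\leq-k,\qquad \max_{y}K(y,p_{n})\geq k,\qquad\text{for all } n\in\Z.
\end{equation}

\begin{proposition}\label{prop-map}
For every $\rho>0$ there exists $\eta\in\mathopen{]}0,1]$ with the following property. Given $R>0$, let $\lambda$ be large enough (depending on $\rho$ and $R$) and let $\eps\|h\|_{\infty}\leq\eta$. If a solution of \eqref{eq-main} satisfies $|w|\leq R$ at some point of $[\tau_{n}-L,\tau_{n}+L]$, then
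\begin{align}
|z_{n}-u(\tau_{n})|&\leq\rho,\label{eq-turn}\\
|z_{n}-z_{n-1}-b_{n}w_{n}|&\leq\rho,\label{eq-flight}\\
|\gamma_{n+1}w_{n+1}-\gamma_{n}^{-1}w_{n}+K(y_{n},p_{n})|&\leq\rho.\label{eq-kick}
\end{align}
In particular, if $|w_{n}|\leq R$, these inequalities hold for the indices $n$ and $n-1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-bound}, $|w|\leq R'$ on $[\tau_{n}-2L,\tau_{n}+2L]$, with $R'$ depending on $R$. Thus \eqref{eq-N} holds on this interval for $\lambda$ large. Below, $C$ denotes constants independent of $R$, and $o(1)$ denotes terms which tend to zero uniformly as $\eps\to0$, for fixed $R$.

\smallskip
\noindent\textit{Step 1. The turning point.}
By \eqref{eq-v} and Remark~\ref{rem-zeros}, on $Z_{n}$ the derivative $v'$ has the sign of $p_{n}$ and $|v'|\geq1/(2M\eps)$. Since $|v(\tau_{n})|=|w(\tau_{n})|\leq R'$, the function $v$ has a unique zero $t_{n}\in Z_{n}$, and $|t_{n}-\tau_{n}|\leq2MR'\eps$. Hence $y_{n}=x(t_{n})$. Between $t_{n}$ and $\tau_{n}$ we have $|x'|\leq R'/\eps$, and so
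\begin{equation*}
|z_{n}-u(\tau_{n})|=\eps|x(t_{n})-x(\tau_{n})|\leq2M(R')^{2}\eps.
\end{equation*}
The same holds for the index $n-1$. This proves \eqref{eq-turn}.

\smallskip
\noindent\textit{Step 2. The flight.}
On $[\tau_{n-1}+\sqrt{\eps},\tau_{n}-\sqrt{\eps}]$ we have $|v|\geq1/(ML\sqrt{\eps})-R'$, by \eqref{eq-zeros}. On this interval, \eqref{eq-voc} and Lemma~\ref{lem-osc} give
\begin{equation*}
|w(t)-e^{-c(t-\sigma_{n})}w_{n}|\leq C\eta+o(1).
\end{equation*}
We integrate over $[\tau_{n-1},\tau_{n}]$, using $|w|\leq R'$ on the two remaining intervals of length $\sqrt{\eps}$. We obtain
\begin{equation*}
|u(\tau_{n})-u(\tau_{n-1})-b_{n}w_{n}|\leq C\eta+o(1).
\end{equation*}
Together with Step~1, this proves \eqref{eq-flight} if $C\eta\leq\rho/2$.

\smallskip
\noindent\textit{Step 3. The kick.}
By \eqref{eq-voc}, the quantity $\gamma_{n+1}w_{n+1}-\gamma_{n}^{-1}w_{n}$ differs by at most $C\eta$ from
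\begin{equation*}
-\frac{1}{\eps}\int_{\sigma_{n}}^{\sigma_{n+1}}e^{c(t-\tau_{n})}g(x(t))\,dt.
\end{equation*}
Fix $A\geq1$. For $\eps$ small, we have $|v|\geq A/(2M)$ at all points of $[\sigma_{n},\sigma_{n+1}]$ with $|t-t_{n}|\geq A\eps$. This follows from Step~1 inside $Z_{n}$ and from \eqref{eq-zeros} outside. By Lemma~\ref{lem-osc}, these points contribute at most $C/A$.

For $|\zeta|\leq A$, the function $X(\zeta):=x(t_{n}+\eps\zeta)$ satisfies
\begin{equation*}
X''=p_{n}-g(X)+o(1),\qquad X(0)=y_{n},\qquad X'(0)=0,
\end{equation*}
by \eqref{eq-v}. Gronwall's inequality gives $X=X_{y_{n},p_{n}}+o(1)$ on $[-A,A]$, in the notation of Lemma~\ref{lem-kick}. The remaining contribution is therefore $-\int_{-A}^{A}g(X_{y_{n},p_{n}})\,d\zeta+o(1)$. By the same lemma, the left-hand side of \eqref{eq-kick} is at most $C\eta+C/A+o(1)$. We conclude by choosing first $\eta$ and $A$, and then $\lambda$.
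\end{proof}

We fix once and for all
\begin{equation*}
\delta:=\min\Bigl\{1,\frac{k}{4B}\Bigr\},\qquad \rho:=\frac14\min\{k,r\delta\},\qquad \ell:=\frac{\rho}{2M},
\end{equation*}
so that
\begin{equation}\label{eq-const}
k-B\delta-2\rho\geq B\delta,\qquad b_{n}\delta\geq8\rho,\qquad \rho\leq\frac14.
\end{equation}
We let $\eta$ be the corresponding constant of Proposition~\ref{prop-map} and assume from now on that $\|h\|_{\infty}\leq\eta\sqrt{\lambda}$.

We will repeatedly use an elementary fact: if the image of a compact interval under a continuous real function contains a compact interval $J$, then some compact subinterval is mapped exactly onto $J$. The first application gives the bounded solutions.

\begin{proposition}\label{prop-bounded}
Let $\lambda$ be large enough. For each $n\in\Z$, let $J_{n}$ be a closed interval of length $2\pi$ contained in $[\lambda P(\tau_{n})-\rho\sqrt{\lambda},\lambda P(\tau_{n})+\rho\sqrt{\lambda}]$. Then \eqref{eq-main} has a bounded solution with $y_{n}\in J_{n}$ for all $n\in\Z$.
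\end{proposition}

\begin{proof}
Fix $m\in\Z$ and consider the solutions with $u(\tau_{m-1})=0$ and $w(\tau_{m-1})=s$, where $|s|\leq B(C_{L}+\delta)$. By \eqref{eq-turn} they satisfy $|z_{m-1}|\leq\rho$. By Proposition~\ref{prop-bound}, the function $s\mapsto w_{m}$ maps some compact interval $I_{m}$ onto $[-\delta,\delta]$.

Suppose that $w_{n}(I_{n})=[-\delta,\delta]$ and that $|z_{n-1}|\leq\rho$ on $I_{n}$. By \eqref{eq-flight} and \eqref{eq-const}, $z_{n}(I_{n})\supseteq[-\rho,\rho]$. Hence $y_{n}(I')=J_{n}$ for a compact interval $I'\subseteq I_{n}$, and $|z_{n}|\leq\rho$ on $I'$. By \eqref{eq-k}, \eqref{eq-kick} and \eqref{eq-const}, the range of $\gamma_{n+1}w_{n+1}$ on $I'$ contains $[-B\delta,B\delta]$. Thus $w_{n+1}(I_{n+1})=[-\delta,\delta]$ for a compact interval $I_{n+1}\subseteq I'$, and the induction continues.

A point of $\bigcap_{n\geq m}I_{n}$ gives a solution with $|w_{n}|\leq\delta$ and $y_{n}\in J_{n}$ for all $n\geq m$. By Proposition~\ref{prop-bound} and \eqref{eq-turn}, the pair $(u,w)$ is bounded on $[\tau_{m},+\infty\mathclose{[}$ by a constant independent of $m$. We let $m\to-\infty$ along a subsequence for which $(u(0),w(0))$ converges. The limit is the required solution.
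\end{proof}

The next proposition contains the obstruction to almost periodicity.

\begin{proposition}\label{prop-rigid}
Let $R_{0}>0$, let $\lambda$ be large enough (depending on $R_{0}$) and let $h\in AP$. Then \eqref{eq-main} has no solution which is almost periodic modulo $2\pi$ and satisfies
\begin{equation}\label{eq-R0}
|w(t_{0})|\leq R_{0}\ \text{ for some } t_{0}\quad(\text{if } c=0),\qquad
\|w\|_{\infty}\leq R_{0}\quad(\text{if } c\neq0).
\end{equation}
\end{proposition}

\begin{proof}
We define, in this order,
\begin{gather*}
S:=3M+L,\qquad \Lambda:=M(2SC_{S}+3),\\
R_{1}:=e^{|c|S}R_{0}+C_{S},\qquad R:=R_{1}+\Bigl(\frac{\Lambda}{\ell}+1\Bigr)\delta+1.
\end{gather*}
These constants do not depend on $\lambda$. Suppose that a solution $x$ as in the statement exists. If $c\neq0$, we take $t_{0}:=0$.

\smallskip
\noindent\textit{Step 1. A path of solutions.}
Lemma~\ref{lem-path}, applied to the vector $\eps\xi$, gives a continuous family $x^{s}$, $s\in[0,\Lambda]$, with $x^{0}=x$. Each $x^{s}$ solves \eqref{eq-main} with $P$ replaced by
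\begin{equation*}
P^{s}(t):=\Psi(\omega t+\eps s\xi)
\end{equation*}
and $h$ replaced by a function with the same norm. We write $u^{s},w^{s},\tau_{n}(s),w_{n}(s),\dots$ for the corresponding quantities. By the implicit function theorem, the zeros $\tau_{n}(s)$ can be labeled so that they are $\mathcal{C}^{1}$ in $s$, with $|\tau_{n}'(s)|\leq M^{2}\eps$.

By the same lemma, $s\mapsto w^{s}$ is uniformly continuous in the norm $\|\cdot\|_{\infty}$, and the norms of $w^{s}$ and $(w^{s})'$ are finite and independent of $s$. Consequently,
\begin{equation}\label{eq-equi}
\text{the functions } s\mapsto w_{n}(s),\ n\in\Z,\ \text{are uniformly equicontinuous.}
\end{equation}
The modulus of continuity may depend on $\lambda$ and on $x$. If $c\neq0$, we also have $|w_{n}(s)|\leq R_{0}\leq R$ for all $n$ and $s$.

Let $H_{n}(s):=\eps^{-1}P^{s}(\tau_{n}(s))$, so that $\eps y_{n}=z_{n}+H_{n}$. Since $(P^{s})'$ vanishes at $\tau_{n}(s)$, we have $H_{n}'(s)=\partial_{\xi}\Psi(\omega\tau_{n}(s)+\eps s\xi)$. Hence, uniformly in $n$ and $s$,
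\begin{equation}\label{eq-H}
|H_{n}'(s)|\leq M,\qquad H_{n}'(s)=q_{n}+O(\eps),\qquad\text{where } q_{n}:=Q(\tau_{n}(0)).
\end{equation}
The coefficients $b_{n},\gamma_{n},p_{n}$ vary by $O(\eps)$ on $[0,\Lambda]$, uniformly in $n$. From now on we freeze them at $s=0$. By Proposition~\ref{prop-bound} and the uniform continuity of $K$, whenever $|w_{n}(s)|\leq R$ the inequalities \eqref{eq-flight} and \eqref{eq-kick} still hold for the indices $n$ and $n-1$, with $2\rho$ in place of $\rho$.

\smallskip
\noindent\textit{Step 2. The path cannot be stretched.}
Consider the pairs $(n,I)$, where $n\in\Z$ and $I\subseteq[0,\Lambda]$ is a compact interval of length at most $\ell$ on which $|w_{n}|\leq R$. We say that such a pair is
\begin{itemize}
\item of \emph{type V}, if the oscillation of $w_{n}$ on $I$ is at least $\delta$;
\item of \emph{type Y}, if the oscillation of $y_{n-1}$ or of $y_{n}$ on $I$ is at least $2\pi$.
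\end{itemize}
We claim that there are no pairs of either type.

Let $(n,I)$ be of type V. By \eqref{eq-flight}, \eqref{eq-const} and \eqref{eq-H}, the oscillation of $\eps(y_{n}-y_{n-1})$ on $I$ is at least
\begin{equation*}
b_{n}\delta-4\rho-2M\ell\geq3\rho\geq8\pi\eps.
\end{equation*}
Hence $y_{n-1}$ or $y_{n}$ has oscillation at least $4\pi$ on $I$. Therefore $(n,I')$ is of type Y for one of the two halves $I'$ of $I$.

Next, let $(n,I)$ be of type Y. We show that there is a pair $(n',I')$ of type V with $I'\subseteq I$. We may assume that $(n,I)$ itself is not of type V. Then $|w_{n}-\bar{w}|<\delta$ on $I$, for some $\bar{w}\in[-R,R]$.

If $y_{n}$ has oscillation at least $2\pi$, then $K(y_{n},p_{n})$ takes all values in $[-k,k]$ on $I$. By \eqref{eq-kick} and \eqref{eq-const},
\begin{equation}\label{eq-cover}
w_{n'}(I)\supseteq[\hat{w}-\delta,\hat{w}+\delta],
\end{equation}
with $n':=n+1$ and $\hat{w}:=\bar{w}/(\gamma_{n}\gamma_{n+1})$. If instead $y_{n-1}$ has oscillation at least $2\pi$, we use \eqref{eq-kick} for the index $n-1$ and obtain \eqref{eq-cover} with $n':=n-1$ and $\hat{w}:=\gamma_{n-1}\gamma_{n}\bar{w}$.

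In both cases $|\hat{w}|\leq R$. Indeed, $\hat{w}=\bar{w}$ if $c=0$, while $w_{n'}(I)\subseteq[-R,R]$ if $c\neq0$. Thus $w_{n'}(I)$ contains a closed interval of length $\delta$ lying in $[-R,R]$. A compact interval $I'\subseteq I$ which is mapped onto it gives a pair $(n',I')$ of type V.

Starting from a pair of either type and alternating the two constructions, we would obtain pairs of type V with arbitrarily short intervals. This contradicts \eqref{eq-equi}, and the claim is proved.

\smallskip
\noindent\textit{Step 3. The turning positions cannot stay fixed.}
In this step $\tau_{n}$ stands for $\tau_{n}(0)$. By Remark~\ref{rem-M}(c), there are three zeros $\tau_{i}<\tau_{j}<\tau_{m}$ in $[t_{0},t_{0}+3M]$ with
\begin{equation}\label{eq-three}
q_{i}\leq q,\qquad q_{j}\geq2q,\qquad q_{m}\leq q.
\end{equation}
Let $n\in\{i,j,m\}$. Proposition~\ref{prop-bound} gives $|w_{n}(0)|\leq R_{1}$. As long as $|w_{n}|\leq R$, Step~2 shows that $w_{n}$ varies by less than $\delta$ on each interval of length at most $\ell$. By the choice of $R$, it follows that $|w_{n}|<R$ on all of $[0,\Lambda]$. Using Step~2 again, we get
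\begin{equation*}
|y_{n}(\Lambda)-y_{n}(0)|\leq2\pi\Bigl(\frac{\Lambda}{\ell}+1\Bigr).
\end{equation*}
By \eqref{eq-H}, this yields $z_{n}(\Lambda)-z_{n}(0)=-\Lambda q_{n}+O(\eps)$.

Put $D:=u^{\Lambda}-u^{0}$. Proposition~\ref{prop-bound} gives $u^{\Lambda}(\tau_{n}(\Lambda))-u^{\Lambda}(\tau_{n})=O(\eps)$. Hence, by \eqref{eq-turn},
\begin{equation*}
|D(\tau_{n})+\Lambda q_{n}|\leq2\rho+O(\eps)\leq1,\qquad n\in\{i,j,m\}.
\end{equation*}
Since $\Lambda q\geq2SC_{S}+3$, we deduce from \eqref{eq-three} that
\begin{equation}\label{eq-D}
D(\tau_{j})-D(\tau_{i})<-2SC_{S},\qquad D(\tau_{m})-D(\tau_{j})>2SC_{S}.
\end{equation}

On the other hand, we can apply Proposition~\ref{prop-bound} to $x^{0}$ at the time $\sigma_{i}(0)$ and to $x^{\Lambda}$ at the time $\sigma_{i}(\Lambda)$. We find $\mu\in\R$ such that
\begin{equation*}
|D'(t)-\mu e^{-ct}|\leq2C_{S},\quad\text{for all } t\in[\tau_{i},\tau_{m}].
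\end{equation*}
If $\mu\geq0$, then $D'\geq-2C_{S}$, against the first inequality in \eqref{eq-D}. If $\mu<0$, then $D'\leq2C_{S}$, against the second one. This contradiction completes the proof.
\end{proof}

\subsection{Main result}\label{section-2.2}

To exclude rotations in the presence of friction, we use the following stronger form of $(\Psi_{1})$:
\begin{itemize}
\item[$(\Psi_{3})$] \textit{$|\partial_{\omega}^{2}\Psi(\theta)|>2\|g\|_{\infty}$ whenever $|c\,\partial_{\omega}\Psi(\theta)|\leq\|g\|_{\infty}$.}
\end{itemize}

\begin{theorem}\label{th-main}
Let $c\in\R$ and let $g$ satisfy $(g_{*})$. Let $\omega\in\R^{d}$ have rationally independent components and let $\Psi\in\mathcal{C}^{3}(\T^{d})$ satisfy $(\Psi_{1})$ and $(\Psi_{2})$. There exist $\lambda^{*},\eta>0$ such that, for every $\lambda>\lambda^{*}$ and every $h\in AP$ with $\|h\|_{\infty}\leq\eta\sqrt{\lambda}$:
\begin{itemize}
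\item[(i)] equation \eqref{eq-main} has uncountably many solutions bounded on $\R$;
\item[(ii)] it has no almost periodic solution;
\item[(iii)] if $c\neq0$ and $(\Psi_{3})$ holds, it has no solution which is almost periodic modulo $2\pi$.
\end{itemize}
The same $\lambda^{*}$ and $\eta$ serve for all pairs near $(\Psi,\omega)$ in $\mathcal{C}^{3}(\T^{d})\times\R^{d}$ whose frequencies are rationally independent.
\end{theorem}

\begin{proof}
For $\lambda$ large there are two disjoint choices for each interval $J_{n}$ in Proposition~\ref{prop-bounded}. This proves (i).

For (ii) and (iii), it suffices to verify \eqref{eq-R0} with $R_{0}$ independent of $\lambda$, of $h$ and of the solution. The change $t\mapsto-t$ replaces $(c,\omega)$ with $(-c,-\omega)$, so we may assume $c\geq0$.

\smallskip
\noindent\textit{Case 1. Almost periodic solutions.}
Let $x\in AP$ be a solution. Every interval of length $1$ contains a point where $|x'|\leq2\|x\|_{\infty}$, and $x''+cx'$ is bounded. Hence $x'$ and $x''$ are bounded. Being a uniformly continuous derivative of an almost periodic function, $x'$ is almost periodic. Thus $x$ is almost periodic modulo $2\pi$.

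The almost periodic function $u$ is not strictly monotone, so $w(t_{0})=0$ for some $t_{0}$. If $c=0$, this is \eqref{eq-R0}.

If $c>0$, we apply Proposition~\ref{prop-bound} with $S=1$ and $R=C_{1}/(1-e^{-c})$. By induction, $|w(t_{0}+n)|\leq R$ for all integers $n\geq0$. Therefore $|w|\leq R+C_{1}$ on $[t_{0},+\infty\mathclose{[}$. Since $w\in AP$, this bound holds on all of $\R$.

\smallskip
\noindent\textit{Case 2. Solutions which are almost periodic modulo $2\pi$.}
Let $c>0$ and assume $(\Psi_{3})$. Since $w$ is bounded, \eqref{eq-voc} gives
\begin{equation}\label{eq-past}
w(t)=\int_{-\infty}^{t}e^{c(\zeta-t)}\Bigl(-\frac{g(x(\zeta))}{\eps}+\eps h(\zeta)\Bigr)\,d\zeta,
\end{equation}
and so $c\eps|w|\leq\|g\|_{\infty}+\eps$. By $(\Psi_{3})$ and compactness, the expression
\begin{equation*}
|\partial_{\omega}\Psi(\theta)+\varrho|+|\partial_{\omega}^{2}\Psi(\theta)-g_{0}-c\varrho|
\end{equation*}
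has a positive minimum over $\theta\in\T^{d}$, $g_{0}\in\mathcal{G}$ and $c|\varrho|\leq\|g\|_{\infty}$. By \eqref{eq-v}, for $\lambda$ large the inequalities \eqref{eq-N} then hold on all of $\R$, with a new constant $N$ independent of $\lambda$, $h$ and $x$. We apply Lemma~\ref{lem-osc} to \eqref{eq-past} on consecutive intervals of length $1$ and obtain
\begin{equation*}
\|w\|_{\infty}\leq\frac{C(N,1)}{1-e^{-c}}+\frac1c.
\end{equation*}

\smallskip
In both cases Proposition~\ref{prop-rigid} gives a contradiction. The constants depend on $(\Psi,\omega)$ only through $M$ and, in Case~2, through a lower bound for the above minimum. The last assertion thus follows from Remark~\ref{rem-M}.
\end{proof}

\section{Discussion: examples and open problems}\label{section-3}

We first check the hypotheses for the sum of two harmonic forces.

\begin{proof}[Proof of Theorem~\ref{th-intro}]
Take $g=\sin$, so that $\mathcal{G}=[-1,1]$, and $\omega=(1,\nu)$. Put
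\begin{gather*}
A_{1}:=\frac{\alpha}{\sqrt{1+c^{2}}},\qquad A_{2}:=\frac{\beta}{\sqrt{\nu^{2}+c^{2}}},\\
\phi_{1}:=\theta_{1}+\arctan c,\qquad \phi_{2}:=\theta_{2}+\arctan(c/\nu),
\end{gather*}
and $\Psi:=-A_{1}\cos\phi_{1}-\nu^{-1}A_{2}\cos\phi_{2}$. Then
\begin{equation*}
\partial_{\omega}\Psi=A_{1}\sin\phi_{1}+A_{2}\sin\phi_{2},\qquad
\partial_{\omega}^{2}\Psi=A_{1}\cos\phi_{1}+\nu A_{2}\cos\phi_{2},
\end{equation*}
and $P''+cP'=\alpha\cos t+\beta\cos\nu t$. Note that $A_{2}<\nu A_{2}\leq\beta<A_{1}-1$.

On $\Sigma$ we have $A_{1}^{2}\cos^{2}\phi_{1}\geq A_{1}^{2}-\beta^{2}\sin^{2}\phi_{2}$. Setting $\zeta:=\beta|\cos\phi_{2}|\in[0,\beta]$, we get
\begin{equation*}
|\partial_{\omega}^{2}\Psi|\geq\sqrt{A_{1}^{2}-\beta^{2}+\zeta^{2}}-\zeta\geq A_{1}-\beta>1,
\end{equation*}
because the second expression is decreasing in $\zeta$. This is $(\Psi_{1})$. Since $A_{2}<A_{1}$, the set $\Sigma$ contains a point with $\phi_{2}=\pi/2$. There $\partial\Psi/\partial\theta_{2}\neq0$, which gives $(\Psi_{2})$.

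Finally, if $c\neq0$ and $(\Psi_{3})$ fails at some point, then at that point
\begin{equation*}
A_{1}\leq|A_{1}\sin\phi_{1}|+|A_{1}\cos\phi_{1}|\leq\frac{1}{|c|}+2+2\beta.
\end{equation*}
This is excluded by the second assumption on $\alpha$. Since $\Psi$ depends continuously on $\nu$, all the assertions follow from Theorem~\ref{th-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sharp}]
Choose $\beta>0$ with $a(1+3\beta)<b$ and let $\alpha:=1+2\beta$. Theorem~\ref{th-intro} gives constants $\lambda^{*},\eta$ valid for all irrational $\nu$ in an open interval $\Omega\subseteq\mathopen{]}1,+\infty\mathclose{[}$ containing $\sqrt{2}$.

The group $\Gamma:=\omega_{1}\Z+\omega_{2}\Z$ is dense in $\R$, so it contains $\nu_{1}>0$ with $\lambda:=a/\nu_{1}^{2}>\lambda^{*}$. Its subgroup $\Gamma\cap\nu_{1}\mathbb{Q}$ is cyclic, hence discrete. We can therefore choose $\nu_{2}\in\Gamma$ such that $\nu:=\nu_{2}/\nu_{1}$ is an irrational number in $\Omega$.

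Let $p(t):=a(\alpha\cos\nu_{1}t+\beta\cos\nu_{2}t)$. In the time variable $\nu_{1}t$, equation \eqref{eq-pend} with a force $\tilde{p}\in AP$ becomes \eqref{eq-two}, with $\|h\|_{\infty}=\nu_{1}^{-2}\|\tilde{p}-p\|_{\infty}$. Theorem~\ref{th-intro} applies whenever $\|\tilde{p}-p\|_{\infty}\leq\eta\nu_{1}\sqrt{a}$.
\end{proof}

The uniformity with respect to $\nu$ has a further consequence. Let $c=0$ and $h=0$, and fix $\alpha$, $\beta$, $\Omega$ and $\lambda>\lambda^{*}$ as in the last proof. By Theorems~\ref{th-Hamel} and~\ref{th-intro}, for $\nu\in\Omega$ equation \eqref{eq-two} has an almost periodic solution \emph{if and only if $\nu$ is rational}.

\medskip

We end with the cases that our results do not cover. For $c=0$, $h=0$ and $\lambda$ large, equation \eqref{eq-two} with $\alpha,\beta>0$ has an almost periodic solution if $\alpha+\beta\leq1$ and has none if $\alpha-\beta>1$. We do not decide the intermediate range, where $(\Psi_{1})$ can fail and a solution may stay for a long time near an unstable position. Moreover, Corollary~\ref{cor-sharp} concerns the frictionless pendulum. We make no claim on the optimality of Theorem~\ref{th-small} when both $a$ and $c\neq0$ are fixed.

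A different regime arises when the pendulum and the frequencies are fixed and only the amplitude of the force grows. The kicks then become small, and any stretching would have to build up over many flights. We expect the same conclusion, but our argument does not prove it.

\begin{conjecture}
Let $a>0$, let $\nu$ be irrational and let $\alpha\beta\neq0$. For all sufficiently large $\mu$, the equation $x''+a\sin x=\mu(\alpha\cos t+\beta\cos\nu t)$ has no almost periodic solution.
\end{conjecture}

\appendix
\section{Appendix: technical lemmas}\label{appendix-A}

In this appendix $g$ satisfies $(g_{*})$ and $G$ is a primitive of $g$. The function $G$ is periodic and nonconstant.

\subsection{Flights and turning points}

The first lemma is an estimate of van der Corput type.

\begin{lemma}\label{lem-osc}
Let $N,S\geq1$. There exists $C(N,S)>0$, depending also on $g$ and $c$, with the following property. Let $0<\eps\leq1/(4N)$, let $J\subseteq[t_{0}-S,t_{0}+S]$ be a compact interval, and let $x\in\mathcal{C}^{2}(J)$ be such that $v:=\eps x'$ satisfies \eqref{eq-N} on $J$. Then
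\begin{equation*}
\frac{1}{\eps}\biggl|\int_{J}e^{c(t-t_{0})}g(x(t))\,dt\biggr|\leq\frac{C(N,S)}{1+\min_{J}|v|}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $A:=\max\{1,\min_{J}|v|\}$. It suffices to obtain the bound $C/A$. Where $v\neq0$, we have $\eps^{-1}g(x)=(G(x))'/v$. Moreover, $|cv-v'|\leq(1+|c|)N/\eps$. On any interval $J'\subseteq J$ where $|v|\geq A$, an integration by parts therefore gives
\begin{equation}\label{eq-parts}
\frac{1}{\eps}\biggl|\int_{J'}e^{c(t-t_{0})}g(x)\,dt\biggr|\leq C\biggl(\frac1A+\int_{J'}\frac{dt}{\eps v^{2}}\biggr).
\end{equation}
Divide $J$ into at most $8N^{2}S+1$ intervals of length at most $1/(4N^{2})$. On each of them $\eps v$ varies by at most $1/(4N)$. Hence either $\eps|v|\geq1/(4N)$ throughout, or $\eps|v|\leq1/(2N)$ throughout.

In the first case $|v|\geq A$ and $1/(\eps v^{2})\leq4N/A$, so \eqref{eq-parts} gives the bound.

In the second case $\eps|v'|\geq1/(2N)$, so $v$ is monotone. The set where $|v|\geq A$ consists of at most two intervals. On each of them the last integral in \eqref{eq-parts} is at most $2N\int_{A}^{+\infty}v^{-2}\,dv=2N/A$. The set where $|v|<A$ is empty unless $A=1$. If $A=1$, it has length at most $4N\eps$ and contributes at most a constant.
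\end{proof}

Let $\mathcal{D}:=\{p\in[-M,M]\colon\dist(p,\mathcal{G})\geq1/M\}$. For $y\in\R$ and $p\in\mathcal{D}$, we denote by $X_{y,p}$ the solution of
\begin{equation*}
X''=p-g(X),\qquad X(0)=y,\qquad X'(0)=0.
\end{equation*}

\begin{lemma}\label{lem-kick}
There exist a continuous function $K\colon\R\times\mathcal{D}\to\R$, which is $2\pi$-periodic in $y$, and constants $C,k>0$ such that
\begin{equation*}
\biggl|K(y,p)-\int_{-A}^{A}g(X_{y,p}(t))\,dt\biggr|\leq\frac{C}{A},\quad\text{for all } A\geq1,
\end{equation*}
and such that $\min_{y}K(y,p)\leq-k$ and $\max_{y}K(y,p)\geq k$ for every $p\in\mathcal{D}$.
\end{lemma}

\begin{proof}
The function $X=X_{y,p}$ is even. Its second derivative has the sign of $p$ and satisfies $1/M\leq|X''|\leq M+\|g\|_{\infty}$. Hence $|X'(t)|\geq|t|/M$ and $|G(X(t))-G(y)|\leq C\min\{1,t^{2}\}$. An integration by parts, whose boundary term at $0$ vanishes, gives
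\begin{equation*}
\int_{0}^{A}g(X)\,dt=\frac{G(X(A))-G(y)}{X'(A)}+\int_{0}^{A}\bigl(G(X)-G(y)\bigr)\frac{X''}{(X')^{2}}\,dt.
\end{equation*}
The estimate in the statement thus holds with
\begin{equation*}
K(y,p):=2\int_{0}^{+\infty}\bigl(G(X)-G(y)\bigr)\frac{X''}{(X')^{2}}\,dt.
\end{equation*}
This function is a uniform limit of continuous functions which are $2\pi$-periodic in $y$, so it has the same properties.

Since $X$ covers a half-line, $G(X)$ is not constant. Therefore $pK(y,p)>0$ if $y$ is a global minimum point of $G$, and $pK(y,p)<0$ if $y$ is a global maximum point. The existence of $k$ follows from the compactness of $\mathcal{D}$.
\end{proof}

\subsection{Almost periodic solutions}

The next lemma is a concrete form of the standard lifting of a one-parameter subgroup of $\T^{d}$ to the hull of a solution. It makes no assumption on the frequencies of the solution.

\begin{lemma}\label{lem-path}
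Let $h\in AP$, let $x$ be a solution of \eqref{eq-main} which is almost periodic modulo $2\pi$, and let $\chi\in\R^{d}$. There exist functions $x^{s}(t)$, continuous in $(s,t)\in\R^{2}$ and with $x^{0}=x$, such that:
\begin{itemize}
\item[(i)] $x^{s}$ solves \eqref{eq-main} with $P$ replaced by $P^{s}(t)=\Psi(\omega t+s\chi)$ and $h$ replaced by some $h^{s}\in AP$ with $\|h^{s}\|_{\infty}=\|h\|_{\infty}$;
\item[(ii)] $w^{s}:=\eps(x^{s}-\lambda P^{s})'$ and $(w^{s})'$ belong to $AP$ and have the same norms as $w$ and $w'$, and the map $s\mapsto w^{s}$ is uniformly continuous from $\R$ to $AP$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\omega_{1},\dots,\omega_{d}$ are rationally independent, there is a $\mathbb{Q}$-linear map $\varphi\colon\R\to\R$ with $\varphi(\omega_{j})=\chi_{j}$ for all $j$. On complex trigonometric polynomials we define a linear operator by
\begin{equation*}
T_{s}(e^{i\mu t}):=e^{is\varphi(\mu)}e^{i\mu t}.
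\end{equation*}
Any such polynomial has the form $F(\mu_{1}t,\dots,\mu_{m}t)$, where $F$ is a trigonometric polynomial on $\T^{m}$ and the $\mu_{j}$ are rationally independent. The operator $T_{s}$ translates $F$. By Kronecker's theorem it therefore preserves the uniform norm, and so it extends to an isometry of the space of complex almost periodic functions.

By approximation, $T_{s}$ preserves products and complex conjugation and commutes with translations. In the same way, $s\mapsto T_{s}f$ is uniformly continuous for each $f$, and $T_{s}$ maps $F(\omega t)$ to $F(\omega t+s\chi)$ for each $F\in\mathcal{C}(\T^{d})$. If $f$ and $f'$ are almost periodic, the difference quotients of $f$ converge uniformly, whence $(T_{s}f)'=T_{s}f'$.

The function $T_{s}(e^{ix})$ has modulus $1$ and is continuous in $(s,t)$. We write it as $e^{ix^{s}}$, with $x^{s}(t)$ continuous and $x^{0}=x$. From $(e^{ix})'=ix'e^{ix}$ we obtain $(x^{s})'=T_{s}x'$. Approximating $g$ by trigonometric polynomials, we see that $g(x)\in AP$ and $g(x^{s})=T_{s}(g(x))$. By the equation, $x''\in AP$, and so $(x^{s})''=T_{s}x''$.

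Applying $T_{s}$ to \eqref{eq-main} gives (i), with $h^{s}=T_{s}h$. Assertion (ii) follows from $w^{s}=T_{s}w$ and $(w^{s})'=T_{s}w'$.
\end{proof}

We finally recall the classical argument for forces bounded by $a$.

\begin{proof}[Proof of Theorem~\ref{th-small}]
The constants $\pi/2$ and $3\pi/2$ are a lower and an upper solution of \eqref{eq-pend}. Hence, for each integer $n\geq1$, the Dirichlet problem with $x(\pm n)=\pi$ has a solution between them (cf.~\cite{DCHa-06}). The first two derivatives of these solutions are uniformly bounded. A subsequence thus converges to a solution $x\colon\R\to[\pi/2,3\pi/2]$.

Given $\tau\in\R$, let $y:=x(\cdot+\tau)-x$ and suppose that $\mu:=\sup y>0$. There is a sequence $(t_{n})$ with $y(t_{n})\to\mu$, $y'(t_{n})\to0$ and $\limsup y''(t_{n})\leq0$. For $\pi/2\leq x_{1}\leq x_{2}\leq3\pi/2$ we have $\sin x_{1}-\sin x_{2}\geq1-\cos(x_{2}-x_{1})$. Evaluating the equation for $y$ at $t_{n}$, we obtain
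\begin{equation*}
a(1-\cos\mu)\leq\|p(\cdot+\tau)-p\|_{\infty}.
\end{equation*}
The same argument applies to $-y$. Since $\mu\leq\pi$, the norm $\|x(\cdot+\tau)-x\|_{\infty}$ is small whenever $\|p(\cdot+\tau)-p\|_{\infty}$ is small. By Bohr's characterization through almost periods, $x\in AP$.
\end{proof}

\end{document}
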